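# Formal dimension for spherical spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Krötz computed the formal dimensions of the holomorphic discrete series of a compactly causal symmetric space $H\backslash G$. We extend his theorem to every unimodular spherical subgroup $H$, reductive or not, and to every unitary character of $H$. We give a necessary and sufficient condition for square integrability. On the whole range where it holds, the formal dimension is Harish-Chandra's polynomial times an explicit product of Gamma factors indexed by roots.

**Keywords:** Holomorphic discrete series, spherical subgroup, formal dimension, $c$-function.

**AMS classification:** 22E46, 43A85, 14M27.

## Introduction

Let $G$ be a connected real reductive group with a compactly embedded Cartan subalgebra $\mathfrak t$, and let $\mathfrak b\supset\mathfrak t$ be a Borel subalgebra of $\mathfrak g_{\mathbb C}$. Let $\chi$ be a unitary character of a unimodular subgroup $H$ which is *spherical*, that is, $\mathfrak h_{\mathbb C}+\mathfrak b=\mathfrak g_{\mathbb C}$. Up to scalars there is at most one function $F$ on $G$ which transforms by $\chi$ on the left and is a highest weight vector of weight $\lambda$ on the right. If $F$ is square integrable, it generates a unitary highest weight representation $\pi_\lambda\subset L^2(H\backslash G,\chi)$, with *formal dimension* given by
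$$\frac1{d(\lambda)}=\frac1{|F(1)|^2}\int_{H\backslash G}|F|^2 .$$

For compactly causal symmetric spaces the admissible $\lambda$ were found in [ÓØ91] and [HÓØ91]. Krötz [Kr01, Th. IV.15] proved $d(\lambda)=d(\lambda)^Gc(\lambda+\rho)$, where $d(\lambda)^G$ is Harish-Chandra's formal dimension [HC56] and $c$ is the $c$-function of the dual causal space, evaluated in [KrÓl02]. For non-symmetric spaces there are existence theorems, see [Ko98] and [DKKS21]. Frahm, Ólafsson and Ørsted [FÓØ24] found formal dimensions for the nilradical of a Siegel parabolic subgroup. That subgroup is in general not spherical, so neither their result nor ours contains the other.

Here we remove the involution from both parts of Krötz's theorem, and we allow characters. Let $\mathfrak u$ be the nilradical of the stabilizer of the open Borel orbit, and $\rho$ the half sum of its roots. We show that $F$ is square integrable if and only if
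$$\langle\lambda+\rho,\check\beta\rangle<0\quad\text{for all non-compact roots }\beta\text{ of }\mathfrak u$$
and the coadjoint orbit of $\lambda+\rho$ contains an extension of $d\chi$. For all such $\lambda$, and a suitable normalization of the invariant measure,
$$d(\lambda)=d(\lambda)^G\,c(\lambda+\rho)$$
(cf. Theorem IV.2). Now $c$ is an exponential times a product over the roots of $\mathfrak u$, with factors of four explicit types. The theorem applies, for instance, to Gan–Gross–Prasad subgroups and to Bessel and Shalika models.

There is no dual space in this generality. We obtain the criterion from the gradient flow of $|F|$, and the formula from a difference equation in $\lambda$ together with the Bohr–Mollerup convexity argument. Several ideas are borrowed. Following Borel orbits through a chain of rank one integrals comes from Knop [Kn95] and from Sakellaridis's $p$-adic computations [Sa13]. Difference equations arising from twisted de Rham cohomology are studied in [LS91]. The critical torus orbits of Section II are Knop's flats [Kn94], and estimate (2.1) is modelled on [Be88].

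## I. Spherical spaces

This section fixes the notation and describes the absolute value of a highest weight function.

### The open orbit

Let $\mathbf G$ be a connected complex reductive group defined over $\mathbb R$, with conjugation $g\mapsto\bar g$. Let $\mathbf T$ be a maximal torus with compact group $T$ of real points, and $\mathbf B=\mathbf T\mathbf N$ a Borel subgroup. Then $\bar{\mathbf B}$ is opposite to $\mathbf B$. We write $\hat\rho$ for the half sum of the positive roots, and put $\epsilon_\beta=1$ for compact and $\epsilon_\beta=-1$ for non-compact roots. Elements of $\mathfrak t_{\mathbb C}^*$ are extended by zero on the root spaces. Let $G$ be a connected covering of $G_1=\mathbf G(\mathbb R)_0$, with kernel $Z$.

Let $\mathbf H\subset\mathbf G$ be a connected unimodular algebraic subgroup defined over $\mathbb R$, with $\mathbf{HB}$ open. Let $H\subset G$ be a closed subgroup containing $Z$, with Lie algebra $\mathfrak h=\operatorname{Lie}\mathbf H(\mathbb R)$, such that $H/Z$ has finitely many components. With $x_0$ the base point, put
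$$\mathbf X=\mathbf H\backslash\mathbf G,\qquad \mathbf X^\circ=x_0\mathbf B,\qquad X=x_0G_1,\qquad X^+=X\cap\mathbf X^\circ .$$
The components of $\mathbf X\setminus\mathbf X^\circ$ are divisors, the *colors*. We call a color *real* if it meets $X$. The colors cut out a complex hypersurface in $G_1/T\subset\mathbf G/\mathbf B$, so $X^+$ is connected.

Let $\mathbf P=\mathbf{LU}$, with $\mathbf T\subset\mathbf L$, be the stabilizer of $\mathbf X^\circ$. Let $\Delta(\mathfrak u)$ be the set of roots of $\mathbf U$ and $\rho$ their half sum. Note that $\langle\rho,\check\beta\rangle>0$ on $\Delta(\mathfrak u)$. We use three known facts.

**(S1)** Some point of $\mathbf X^\circ$ has a stabilizer $\mathbf L_0$ in $\mathbf P$ with $[\mathbf L,\mathbf L]\subset\mathbf L_0\subset\mathbf L$. Thus $\mathbf X^\circ\cong\mathbf A\times\mathbf U$ with $\mathbf A=\mathbf L/\mathbf L_0$ [BLV86].

**(S2)** There is a smooth equivariant completion of $\mathbf X$ in which the closures of the colors contain no $\mathbf G$-orbit. The complement of these closures is the product of a toric $\mathbf A$-variety with $\mathbf U$ [Ti11, §29].

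**(S3)** The rank of a Borel orbit, that is, of the group of weights of its eigenfunctions, is at most $\dim\mathbf A$. In a parabolic subgroup of semisimple rank one, the stabilizer of a point of $\mathbf X$ acts on $\mathbb P^1$ through one of the following: $PGL_2$, a torus, the normalizer of a torus, or a solvable group containing $\mathbb G_a$. In the second and third cases the closed orbits give Borel orbits of smaller rank than the open one ([Kn95], [Br01, §1]).

Let $\Lambda$ be the character group of $\mathbf A$ and $\mathfrak a^*=\Lambda\otimes\mathbb R\subset i\mathfrak t^*$. For $\mu\in\Lambda$ put $f_\mu(x_0p)=p^\mu$, and let $v_D(\mu)$ be the order of $f_\mu$ along the color $D$. Both $|f_\mu|$ and $v_D(\mu)$ make sense for $\mu\in\mathfrak a^*$. Let $\omega$ be an invariant volume form on $\mathbf X$ and $dx=|\omega|$.

**Lemma I.1.** *We have $2\rho\in\Lambda$, and $v_D(\rho)>0$ for every color. The form $\omega/f_{2\rho}$ is a multiple of the product of the invariant forms on $\mathbf A$ and $\mathbf U$.*

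**Proof.** Choose a complement $\mathfrak a'$ of $\mathfrak l_0$ in $\mathfrak l$ which is central in $\mathfrak l$. Evaluate $\omega$ on the vector fields given by a basis of the ideal $\mathfrak a'+\mathfrak u$ of $\mathfrak p$. The result is a regular $\mathbf P$-eigenfunction of weight $2\rho$ which is non-zero exactly on $\mathbf X^\circ$. The product form is constant on the same vector fields. ∎

### Highest weight functions

Fix a character $\sigma:\mathfrak h\to i\mathbb R$. For $x=x_0g$ write $\mathfrak h_x=\operatorname{Ad}(g)^{-1}\mathfrak h_{\mathbb C}$ and $\sigma_x=\sigma\circ\operatorname{Ad}(g)$. We denote right derivatives by $R$.

**Definition I.2.** A *highest weight function* of weight $\lambda\in i\mathfrak t^*$ is a non-zero $F\in C^\infty(G)$ with
$$F(hg)=\chi(h)F(g)\quad(h\in H),\qquad R(Y)F=\lambda(Y)F\quad(Y\in\mathfrak b),$$
where $\chi$ is some unitary character of $H$ with differential $\sigma$.

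Such an $F$ is a holomorphic section of a line bundle over $G_1/T$. Since $\mathbf{HB}$ is open, $F$ is determined by $F(1)$, and we normalize $F(1)=1$. It is an eigenfunction of the Casimir operators of $\mathfrak g$ and $\mathfrak k$. So if it is square integrable, it is an analytic vector and generates the irreducible representation $\pi_\lambda$. Conversely, every embedding of $\pi_\lambda$ in $L^2(H\backslash G,\chi)$ arises in this way.

Write $\sigma=\sigma_c+\sigma_s+\sigma_u$, where the summands come from the largest compact quotient torus $\mathbf S$ of $\mathbf H$, the largest split quotient torus, and a vector group. Replace $\mathbf G$ by $\mathbf G\times\mathbf S$, $\mathbf H$ by its graph, and $F$ by $F\otimes e^{-\sigma_c}$. This preserves $\mathbf U$, $\rho$, $d(\lambda)$ and the two conditions in the Introduction. **We therefore assume $\sigma_c=0$.** We also assume that at least one highest weight function exists.

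Let $\mathbb B$ be a small closed ball around $0$ in $\bar{\mathfrak n}$. For $w\in\mathbb B$ write smoothly $\exp w=g(w)b(w)$ with $g(w)\in G_1$, $b(w)\in\mathbf B$ and $g(0)=1$. By $T$-invariance and $SL_2$-reduction, in root coordinates,
$$\psi_\nu(w):=\log|b(w)^\nu|=\tfrac12\sum_{\beta>0}\epsilon_\beta\langle\nu,\check\beta\rangle|w_\beta|^2+O(|w|^3).\tag{1.1}$$
For $x\in X$ and a color $D$, the condition $x\exp w\in D$ is given by a non-zero polynomial $P_{D,x}(w)$ of bounded degree. It has no zero in $\mathbb B$ unless $D$ is real. Polynomials of bounded degree satisfy
$$\operatorname{mean}_{\mathbb B}\log|P|\ \ge\ \log\max_{\mathbb B}|P|-C.\tag{1.2}$$

**Lemma I.3.** *Let $F$ be a highest weight function of weight $\lambda$.*

(i) *We have $\lambda\in\mathfrak a^*$, and $\sigma$ vanishes on $\mathfrak p\cap\mathfrak h_{\mathbb C}$.*

(ii) *$|F|$ descends to $X$. The function $\Phi_0=|F|/|f_\lambda|$ on $X^+$ is independent of $F$, and $\log\Phi_0=\vartheta+O(1)$ with $\vartheta$ continuous and semialgebraic.*

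(iii) *Put $\Phi_\nu=|f_\nu|\Phi_0$ for $\nu\in\mathfrak a^*$. For $x\in X$ and $w\in\mathbb B$,*
$$u_{\nu,x}(w):=\log\Phi_\nu(xg(w))+\psi_\nu(w)=\sum_{D\ \mathrm{real}}v_D(\nu)\log|P_{D,x}(w)|+\text{pluriharmonic}.$$
*Moreover $v_D(\lambda)\in\mathbb N_0$ for every real color.*

**Proof.** (i) We have $\lambda=\sigma$ on $\mathfrak b\cap\mathfrak h_{\mathbb C}$. On nilpotent elements $\lambda$ and $\sigma_s$ vanish. On cocharacters $\sigma_u$ vanishes, $\lambda$ is real and $\sigma_s$ is imaginary. Hence all three vanish on $\mathfrak b\cap\mathfrak h_{\mathbb C}$. By (S1) this is a Borel subalgebra of $\mathfrak p\cap\mathfrak h_{\mathbb C}$.

(ii) If $h\in G$ maps into $\mathbf H$, then $F(h\,\cdot)$ is a multiple of $F$ by uniqueness. The factor has modulus one, because a power of $h$ lies in $H_0Z$.

Consider on $\mathbf{HB}$ the multivalued functions $F_\nu(hp)=e^\sigma(h)p^\nu$. Then $F$ is a branch of $F_\lambda$, and $\Phi_0=|F_0|$. Write $\sigma_s=i\sum t_j\,d\chi_j$, with $t_j$ real and with algebraic characters $\chi_j$ positive on $\mathbf H(\mathbb R)$ and trivial on $\mathbf B\cap\mathbf H$. Then
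$$F_0=e^\varphi\prod g_j^{it_j},\qquad \varphi(hb)=\sigma_u(h),\quad g_j(hb)=\chi_j(h).$$
The functions $\vartheta=\operatorname{Re}\varphi$ and $g_j/|g_j|$ descend to semialgebraic functions on $X^+$. The arguments of the $g_j$ stay bounded on each cell of a suitable finite semialgebraic partition. This proves (ii).

(iii) It suffices to treat $\nu=0$. Near a generic point of a real color $\{z=0\}$, along which $F$ vanishes to order $n$, we have
$$u_{0,x}=(n-v_D(\lambda))\log|z|+\text{pluriharmonic}.$$
By (ii), $u_{0,x}$ is also the real part of a meromorphic function up to $O(1)$. This forces $n=v_D(\lambda)$. ∎

Up to the normalization of $dx$ we thus have
$$d(\lambda)^{-1}=I(\lambda):=\int_{X^+}\Phi_\lambda^2\,dx,$$
and $I$ is defined on all of $\mathfrak a^*$, with values in $(0,\infty]$.

We write $\xi_\nu(x)\in\mathfrak g_{\mathbb C}^*$ for the logarithmic right derivative of $F_\nu$ at $x\in\mathbf X^\circ$. It is the unique linear form equal to $\nu$ on $\mathfrak p$ and to $\sigma_x$ on $\mathfrak h_x$. It satisfies $\xi_\nu(xp)=\xi_\nu(x)\circ\operatorname{Ad}(p)$.

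## II. The relative discrete series

In this section we reduce square integrability to the decay of $\Phi_{\lambda+\rho}$, and then determine when this function decays. We use freely the Łojasiewicz inequality, and the fact that the members of a bounded semialgebraic family of $k$-dimensional sets have bounded $k$-volume [YC04].

### Decay at infinity

The set $X^+$ is closed in the affine variety $V=\mathbf X^\circ\cap\overline{\mathbf X^\circ}$, where the bar denotes conjugation. Put $\|x\|^2=1+\sum|\phi_j(x)|^2$ for generators $\phi_j$ of $\mathbb C[V]$, and
$$\mathcal C=\{\nu\in\mathfrak a^*:\ \Phi_\nu(x)\to0\text{ as }\|x\|\to\infty\text{ in }X^+\}.$$

**Lemma II.1.** *The set $\mathcal C$ is an open convex cone. For $\nu\in\mathcal C$ there are $\epsilon,M>0$ such that $\Phi_{t\nu+\mu}=O(\|x\|^{M|\mu|-\epsilon t})$ for all $t>0$ and $\mu\in\mathfrak a^*$.*

**Proof.** We have $\big|\log|f_\mu|\big|\le M|\mu|\log\|x\|$ for large $\|x\|$. Hence $\vartheta\le C+C\log\|x\|$.

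The function $\min(|f_\nu|,(1+|\vartheta|)^{-1})$ tends to zero at infinity. It is definable in the real field with power functions, which is o-minimal and polynomially bounded [Mi94]. So for some $\epsilon>0$ it is at most $\|x\|^{-\epsilon}$ for large $\|x\|$. At each such point, either $|f_\nu|\le\|x\|^{-\epsilon}$ or $\vartheta\le1-\|x\|^\epsilon$. Also $\vartheta$ is bounded above, being semialgebraic and bounded above by a logarithm.

This gives the estimate, and so $\mathcal C$ is an open cone. It is convex because $\log\Phi_\nu$ is affine in $\nu$. ∎

**Proposition II.2.** *Suppose $v_D(\lambda)\ge0$ for all real colors. Then $I(\lambda)<\infty$ if and only if $\lambda+\rho\in\mathcal C$.*

**Proof.** The functions $u_{\lambda,x}$ are plurisubharmonic. Let $\Omega\subset G_1$ be a compact semialgebraic set containing $g(\mathbb B)T$.

*Step 1: Necessity.* The mean value inequality gives $\Phi_\lambda(x)^2\le C\int_\Omega\Phi_\lambda(xg)^2dg$. By the proof of Lemma I.1, the Jacobian of $g\mapsto xg$ on $\Omega$ is at least a constant times $|f_{2\rho}(x)|$. The fibers of this map have bounded volume. The coarea formula yields
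$$\Phi_{\lambda+\rho}(x)^2\le C\int_{x\Omega}\Phi_\lambda^2\,dx.\tag{2.1}$$
If $I(\lambda)<\infty$, then $\Phi_{\lambda+\rho}$ therefore tends to zero at infinity in $X$. It is also continuous on $X$ and zero off $X^+$, since $v_D(\rho)>0$. So $\lambda+\rho\in\mathcal C$.

*Step 2: Sufficiency.* Put $J(x)=\max_{\mathbb B}|f_{2\rho}(x\exp w)|$. Average the identity $2u_{\lambda+\rho,x}=2u_{\lambda,x}+\log|f_{2\rho}(x\exp w)|$ over $\mathbb B$. By (1.2) and Lemma II.1,
$$\Phi_\lambda(x)^2J(x)\le C\sup_{g\in\Omega}\Phi_{\lambda+\rho}(xg)^2\le C\sup_{g\in\Omega}\|xg\|^{-\epsilon},\tag{2.2}$$
where $\|\cdot\|=\infty$ off $X^+$.

Every point of the completion in (S2) is moved off the closures of the colors by some $\exp w$ with $w\in\mathbb B$. By Lemma I.1, the completion is therefore covered by finitely many compact algebraic coordinate polydiscs, with boundary divisor $z_1\cdots z_k=0$, on which
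$$|\omega|\le C\,J(x)\,\frac{|dz_1\wedge\dots\wedge dz_n|}{|z_1\cdots z_k|}.$$
By the Łojasiewicz inequality, the right side of (2.2) is $O(|z_1\cdots z_k|^\delta)$ for some $\delta>0$.

Cut the polydisc into dyadic pieces $|z_j|\asymp2^{-m_j}$, $j\le k$, and rescale each to unit size. The rescaled pieces of $X$ form a bounded semialgebraic family. So each piece contributes $O(2^{-\delta\sum m_j})$ to $I(\lambda)$, and the sum converges. ∎

### The cone of decay

Put
$$\mathcal C'=\{\nu\in\mathfrak a^*:\ v_D(\nu)>0\text{ for all real }D,\quad \epsilon_\beta\langle\nu,\check\beta\rangle>0\text{ for all }\beta\in\Delta(\mathfrak u)\}.$$
For $\nu\in\mathcal C'$ the function $\Phi_\nu$ extends continuously by zero to $X$.

**Proposition II.3.** (i) *We have $\nu\in\mathcal C$ if and only if $\nu\in\mathcal C'$ and there is $y\in X$ with $\nu=\sigma_y$ on $\mathfrak h_y$.*

(ii) *Either $\mathcal C=\emptyset$ or $\mathcal C=\mathcal C'$.*

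**Proof.** For $x\in X^+$ let $\nabla(x)\in\mathfrak g$ be the gradient of $g\mapsto\log\Phi_\nu(xg)$ at $1$. It represents $\operatorname{Re}\xi_\nu(x)$, so $|\nabla(x)|\asymp|\xi_\nu(x)-\nu|$. Thus $x$ is critical exactly when $\nu=\sigma_x$ on $\mathfrak h_x$.

For $\nu\in\mathcal C'$ the map $u\mapsto\nu\circ\operatorname{Ad}(u)$ is an isomorphism of $\mathbf U$ onto $\nu+\mathfrak p^\perp$. Hence $\mathbf O=\{x\in\mathbf X^\circ:\xi_\nu(x)=\nu\}$ meets each $\mathbf U$-orbit once. It is a single $\mathbf T$-orbit, stable under $\mathbf L$ and isomorphic to $\mathbf A$. If $x_n\in X^+$ and $\nabla(x_n)\to0$, then for any fixed $y\in\mathbf O$ we can write
$$x_nu_n=yt_n,\qquad x_n\bar u_n=\bar y\,\bar t_n,\qquad t_n\in\mathbf T,\quad \mathbf U\ni u_n\to1.\tag{2.3}$$

*Step 1: The conditions in (i) are necessary.* Let $\nu\in\mathcal C$. Lemma I.3(iii) gives $v_D(\nu)>0$ for real $D$. The function $\Phi_\nu$ attains a maximum at some $y$, which is critical. There $u_{\nu,y}$ is pluriharmonic near $0$, so (1.1) gives $\epsilon_\beta\langle\nu,\check\beta\rangle\ge0$. The inequalities are strict on $\Delta(\mathfrak u)$, because $\mathcal C$ is open and $\check\beta$ does not vanish at $\rho\in\mathfrak a^*$.

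In Steps 2–4 let $\nu\in\mathcal C'$ and $y\in X$ with $\nu=\sigma_y$ on $\mathfrak h_y$.

*Step 2: $y\in X^+$.* The Hermitian form $\nu([Y,\bar Y'])$ is definite on $\mathfrak p/\mathfrak l$ and zero on $\mathfrak h_y$. So $\mathfrak m=\mathfrak h_y\cap\mathfrak p$ lies in $\mathfrak l$ and is stable under conjugation. Its real form preserves an inner product on $\bar{\mathfrak u}\cong\mathfrak g_{\mathbb C}/\mathfrak p$. Hence the image of $\mathfrak h_y$ has an $\mathfrak m$-stable complement $W\subset\bar{\mathfrak u}$.

Then $\exp W$ is a slice to the $\mathfrak h_y$-orbit in $\mathbf G/\mathbf P$. Since $\mathfrak h_y$ has an open orbit in $\mathbf G/\mathbf P$, the algebra $\mathfrak m$ has one in $W$. As $\nu=\sigma_y$ on $\mathfrak m$, the function $u_{\nu,y}|_W$ is $\mathfrak m$-invariant. It is therefore constant and finite on a dense subset of $W\cap\mathbb B$. If $y\notin X^+$, it would tend to $-\infty$ at $0$.

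*Step 3: $yT$ is a strict local maximum, and $|\nabla|$ is bounded below outside each neighborhood of $yT$.* By (1.1) and Lemma I.3(iii), the Hessian on $\mathfrak g/(\mathfrak g\cap\mathfrak l)\cong\bar{\mathfrak u}$ is
$$\operatorname{Re}Q(w)-|w|_\nu^2,$$
with $Q$ a complex quadratic form and $|\cdot|_\nu$ a Hermitian norm. Its null space contains the image $\mathfrak s$ of $\mathfrak g\cap\mathfrak h_y$, and $\mathfrak s+i\mathfrak s=\bar{\mathfrak u}$. Its value at $w'+iw$, for $w,w'\in\mathfrak s$, is therefore $-2|w|_\nu^2$. Since $y\mathbf L=y\mathbf T$, the Hessian on $X$ is negative definite transversally to $yT$.

Now let $\nabla(x_n)\to0$, and use (2.3) with $y=\bar y$. Write $t_n\in\exp(Y_n)T$, with $Y_n$ in a fixed complement in $i\mathfrak t$ to the isotropy algebra of $y$. Then
$$y\exp(-Y_n)=y\exp(Y_n)g_n,\qquad g_n\to1 .$$
Embed $\mathbf X$ equivariantly in a projective space, let $y=[v]$, and choose a $T$-invariant Hermitian norm. The function $\theta(Y)=\log\|v\exp Y\|$ is strictly convex on the complement. Its differential at $Y$ is a continuous function of the point $y\exp Y$ of projective space. Hence $d\theta(Y_n)-d\theta(-Y_n)\to0$. Strict convexity forces $Y_n\to0$, so $x_n$ approaches $yT$.

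*Step 4: $\nu\in\mathcal C$.* Follow the vector field on $X^+$ given by the bounded $\mathfrak g$-valued function $\nabla/(1+|\nabla|^2)^{1/2}$. It increases $\Phi_\nu$, so its trajectories stay in $X^+$ for all positive times. For small $\delta$ let $\mathcal W$ be the component of $\{\Phi_\nu>\Phi_\nu(y)-\delta\}$ containing $yT$. It is relatively compact and forward invariant, and $\Phi_\nu\le\Phi_\nu(y)$ on it. Outside $\mathcal W$, the function $\log\Phi_\nu$ increases at a rate bounded below.

The set of points whose trajectory enters $\mathcal W$ is open. It is also closed: along the trajectory of a limit point we have $\Phi_\nu\le\Phi_\nu(y)$, so that trajectory cannot stay outside $\mathcal W$. Hence this set is $X^+$. For $\delta'>0$, all points with $\Phi_\nu\ge\delta'$ reach $\mathcal W$ in bounded time, so they form a compact set. This proves (i).

*Step 5: Proof of (ii).* We show that $\mathcal C$ is closed in the convex set $\mathcal C'$. Let $\mathcal C\ni\nu_n\to\nu\in\mathcal C'$, and let $\Phi_{\nu_n}$ attain its maximum at $x_n$. Then $u_{\nu_n,x_n}\le u_{\nu_n,x_n}(0)+C$ on $\mathbb B$.

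Average over $\mathbb B$. The numbers $v_D(\nu_n)$ are bounded below for real $D$, so (1.2) shows that the polynomials $P_{D,x_n}/P_{D,x_n}(0)$ are bounded. The same holds for the other colors, whose polynomials have no zeros in $\mathbb B$. Hence for each $\mu\in\Lambda$ the functions $f_\mu(x_n\exp w)/f_\mu(x_n)$ are holomorphic and bounded on a fixed smaller ball.

In particular $\xi_\nu(x_n)-\xi_{\nu_n}(x_n)\to0$. Thus $\xi_\nu(x_n)\to\nu$, and (2.3) applies. It gives $\bar y\in\mathbf X^\circ$ and
$$\left|\frac{f_\mu(\bar y)}{f_\mu(y)}\right|\,|t_n^\mu|^{-2}=\left|\frac{f_\mu(x_n\bar u_n)}{f_\mu(x_n)}\right|\longrightarrow1 .$$
So $yt_n$ stays in a compact subset of $\mathbf O$. A subsequence of $x_n$ therefore converges to a critical point of $\Phi_\nu$, and $\nu\in\mathcal C$ by (i). ∎

## III. The $c$-function

We now attach a Gamma factor to each root of $\mathfrak u$, and prove the algebraic identity behind the difference equation for $I$.

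### Construction of the factors

Choose a minimal chain $\mathbf B=\mathbf B_0,\dots,\mathbf B_m=(\mathbf B\cap\mathbf L)\bar{\mathbf U}$ of adjacent Borel subgroups containing $\mathbf T$. At the $i$-th step a simple root $\beta_i$ of $\mathbf B_{i-1}$ changes sign, and $\Delta(\mathfrak u)=\{\beta_1,\dots,\beta_m\}$. Put
$$\lambda_i=\lambda+\beta_1+\dots+\beta_i,\qquad s_i=\langle\lambda+\hat\rho,\check\beta_i\rangle=\langle\lambda_{i-1},\check\beta_i\rangle+1.$$
Let $\mathbf P_i$ be generated by $\mathbf B_{i-1}$ and $\mathbf B_i$, with radical $\mathbf R_i$. Let $\phi_i:SL_2\to\mathbf P_i$ be the root homomorphism, sending upper triangular matrices into $\mathbf B_{i-1}$. We write elements of $SL_2$ as $\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix}$.

We construct $(\mathbf H,\mathbf B_i)$-double cosets $Y_i$, together with $\mathbf H$-invariant $\mathbf B_i$-eigenfunctions $f_{i,\mu}$ on $Y_i$ of each weight $\mu\in\Lambda$. We start with $Y_0=\mathbf{HB}$ and $f_{0,\mu}=f_\mu$. For $y\in\mathbf G$ we abbreviate $\mathfrak h_{x_0y}$ and $\sigma_{x_0y}$ to $\mathfrak h_y$ and $\sigma_y$.

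Suppose $Y_{i-1}$ is given. It has maximal rank, since it carries all the $f_{i-1,\mu}$. The case $PGL_2$ of (S3) does not occur, because $\check\beta_i\ne0$ on $\Lambda$. So we can choose $y\in Y_{i-1}\mathbf P_i$ such that
$$O=\{g\in SL_2:\ y\phi_i(g)\in Y_{i-1}\}$$
is one of the sets in the following table.

| type | $O$ | $O'$ | $f_{i-1,\mu}\mapsto f_{i,\mu}$ | $\gamma_i(\lambda)$ |
|---|---|---|---|---|
| T | $a_1b_1\ne0$ | $a_2b_2\ne0$ | $a_1^lb_1^k\mapsto a_2^{-k}b_2^{-l}$ | $\Gamma(p_i)\Gamma(q_i)/\Gamma(s_i+1)$ |
| W | $b_1\ne0$ | $b_2\ne0$ | $b_1^k\mapsto b_2^{-k}$ | $1/\Gamma(s_i+1)$ |
| U$_-$ | $b_1\ne0$ | $b_2=0$ | $b_1^k\mapsto b_1^k$ | $1/s_i$ |
| U$_+$ | $b_1=0$ | $b_2\ne0$ | $a_1^k\mapsto b_2^{-k}$ | $1$ |

Type T covers both the torus and its normalizer. Here we choose $\eta\in\mathfrak b_{i-1}\cap\mathfrak h_y$ with $\beta_i(\eta)=1$, and put
$$p_i=\lambda_{i-1}(\eta)-\sigma_y(\eta)-\operatorname{tr}\big(\operatorname{ad}\eta\,\big|\,\mathfrak g_{\mathbb C}/(\mathfrak b_{i-1}+\mathfrak h_y)\big),\qquad q_i=s_i+1-p_i.\tag{3.1}$$

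If $O=\{b_1\neq0\}$, choose a nilpotent $\eta\in\mathfrak b_{i-1}\cap\mathfrak h_y$ projecting to $\begin{pmatrix}0&1\\0&0\end{pmatrix}$. The type is U$_-$ if $\sigma_y(\eta)=0$. Otherwise it is W, and we adjust $y$ by the torus so that $\sigma_y(\eta)=1$.

In all cases put $Y_i=\mathbf Hy\phi_i(O')\mathbf R_i$. The function $f_{i-1,\mu}(y\phi_i(g))$ is a constant times the first monomial in the table. We define $f_{i,\mu}(y\phi_i(g))$ as the same constant times the second monomial. The proof below shows that this gives a function on $Y_i$.

In type T the exponents $k,l$ are the values at $\mu$ of the linear parts of $p_i,q_i$. In the other types $k=\langle\mu,\check\beta_i\rangle$.

None of $s_i,p_i,q_i$ is constant on $\mathfrak a^*$. For $s_i$ this follows from $\rho\in\mathfrak a^*$. In type T the function $(a_1b_1)^2$ gives an eigenfunction on $Y_{i-1}$ of weight $2\beta_i$. So $\beta_i\in\mathfrak a^*$ by maximality of the rank, and adding $\beta_i$ to $\lambda$ raises $p_i$ and $q_i$ by one.

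### The difference equation

Let $\mathbb K$ be the field of rational functions of $\lambda\in\mathfrak a_{\mathbb C}^*$, and $N=\mathbb K\otimes\mathbb C[V]$. Let $N'\subset N$ be spanned by the elements
$$R(E)\phi+\xi_\lambda(E)\phi\qquad(E\in\bar{\mathfrak u},\ \phi\in N).$$
Put $\bar f_\mu(x)=\overline{f_\mu(\bar x)}$ and
$$r_\mu(\lambda)=\prod_i\frac{\gamma_i(\lambda+\mu)}{\gamma_i(\lambda)}\in\mathbb K .$$

**Proposition III.1.** *If $Y_m$ is not open, then $N'=N$. If it is open, then $1\in Y_m$, and for all $\mu\in\Lambda$,*
$$f_\mu\bar f_\mu\equiv\pm f_{m,\mu}(1)\,r_\mu(\lambda)\pmod{N'}.$$

**Proof.** We use algebraic $\mathcal D$-modules over $\mathbb K$, in particular Kashiwara's theorem and base change [HTT08, Ths. 1.6.1, 1.7.3]. The $Y_i$ are affine, so direct images from them are exact.

Let $\mathcal M_0$ be the direct image to $\mathbf G$ of the rank one connection on $Y_0$ generated by $m_0=F_\lambda$. Define $\mathcal M_i$ by integrating $\mathcal M_{i-1}$ along the lines
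$$z\mapsto g\,\phi_i\begin{pmatrix}1&0\\ z&1\end{pmatrix}.$$
That is, pull back to $\mathbf G\times\mathbb C$ and take the cokernel of $\partial_z$. Write $[\,\cdot\,]$ for the class of a pulled back section, and put $m_i=[m_{i-1}]$. We prove the following by induction.

(a) $\mathcal M_i$ is the direct image of a rank one connection $\mathcal L_i$ on $Y_i$. The section $m_i$ generates the tensor product of $\mathcal L_i$ with the determinant of the normal bundle. It has eigenvalue $\sigma$ under $\mathfrak h$ on the left and $\lambda_i$ under $\mathfrak b_i$ on the right.

(b) $[f_{i-1,\mu}m_{i-1}]=\pm\,\gamma_i(\lambda+\mu)\gamma_i(\lambda)^{-1}f_{i,\mu}m_i$.

*Step 1: Reduction to $SL_2$.* The smooth locally closed set $S=Y_{i-1}\mathbf P_i$ is a union of the lines in question. So integration commutes with the direct image from $S$, and we may compute on $S$. Integration also commutes with pull-back along the smooth surjection
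$$\mathbf H\times\mathbf R_i\times SL_2\to S,\qquad(h,r,g)\mapsto hyr\phi_i(g).$$
The determinant of the normal bundle of $S$ then becomes equivariantly trivial, and $m_{i-1}$ depends on $h$ and $r$ through characters.

On $SL_2$ there remains a section supported on $O$, depending on the first column and homogeneous of degree $s-1$. (We drop the index $i$ from $s,p,q$.) An element $\eta\in\mathfrak p_i\cap\mathfrak h_y$ acts from the left on the pulled back section with eigenvalue
$$\sigma_y(\eta)+\operatorname{tr}\big(\operatorname{ad}\eta\,\big|\,\mathfrak g_{\mathbb C}/(\mathfrak p_i+\mathfrak h_y)\big).$$
These equations determine the section. In the four types it is
$$a_1^{q-1}b_1^{p-1},\qquad b_1^{s-1}e^{a_1/b_1},\qquad b_1^{s-1},\qquad a_1^s\,\delta(b_1).$$
In type T the left eigenvalue is $\lambda_{i-1}(\eta)-(p-1)$. This gives (3.1), because $\eta$ acts on $\mathfrak p_i/\mathfrak b_{i-1}$ by $-1$.

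*Step 2: The four integrals.* We substitute $(a_1+za_2,\,b_1+zb_2)$ for $(a_1,b_1)$ and integrate in $z$.

Over a point outside $O'$ there are three possibilities. In types T and U$_-$ we get a power function on a once punctured line, with non-constant and hence non-integral exponent. In type W we get a non-trivial exponential on the whole line. In type U$_+$ we get zero. In each case the de Rham cohomology vanishes. By base change the result is the direct image of its restriction to $O'$, which we now compute.

*Type T.* Put $t=b_2(a_1+za_2)$, so that $t-1=a_2(b_1+zb_2)$. The integrand becomes
$$a_2^{-p}b_2^{-q}\;t^{q-1}(t-1)^{p-1}dt .$$
The form in $t$ spans the one-dimensional cohomology of $\mathbb C\setminus\{0,1\}$. Multiplication by $a_1^lb_1^k$ replaces $(p,q)$ by $(p+k,q+l)$. The recursion of the Beta function gives (b).

*Type W.* Put $t^{-1}=b_2(b_1+zb_2)$. The integrand becomes
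$$-b_2^{-s-1}e^{a_2/b_2}\;t^{-s-1}e^tdt .$$
The form in $t$ spans the cohomology of $\mathbb C^\times$. Modulo exact forms, $t^{-s-2}e^tdt\equiv(s+1)^{-1}t^{-s-1}e^tdt$. This gives (b).

*Type U$_-$.* The result is supported on $b_2=0$. There the line carries the trivial connection, so the result has rank one by Kashiwara's theorem. For $b_2\ne0$ the integrand has the unique primitive $(b_1+zb_2)^s/(sb_2)$. Its polar part shows that $m_i=s^{-1}b_1^s\,\delta(b_2)$. Replacing $s$ by $s+k$ gives (b).

*Type U$_+$.* The integrand is supported at $z=-b_1/b_2$, where $a_1+za_2=b_2^{-1}$. So $m_i=b_2^{-s-1}$, and (b) holds.

The four results depend on the second column and are homogeneous of degree $-s-1$. This gives (a). By (b), the expression defining $f_{i,\mu}$ is, up to a scalar, the quotient of two sections on $Y_i$. So it is a function on $Y_i$.

*Step 3: Descent.* Iterating (b), the total integral of $f_\mu F_\lambda$ is $\pm r_\mu f_{m,\mu}m_m$. The $m$ lines multiply to an isomorphism $\mathbb C^m\cong\bar{\mathbf U}$ with constant Jacobian. So $\mathcal M_m$ is the top de Rham cohomology of $\mathcal M_0$ along the $\bar{\mathbf U}$-orbits.

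The open double coset $Y=\mathbf H\mathbf B_m$ is the preimage of $\overline{\mathbf X^\circ}$. By the conjugate of (S1), the latter is a principal $\bar{\mathbf U}$-bundle over a torus $\mathbf A'$. Therefore
$$\mathcal M_m(Y)=\mathbb C[Y]\otimes_{\mathbb C[\mathbf A']}(N/N'),$$
and $Y\to\mathbf A'$ is faithfully flat. If $Y_m\ne Y$, the left side is zero. If $Y_m=Y$, then $f_{m,\mu}=f_{m,\mu}(1)/\bar f_\mu$ comes from $\mathbf A'$, and the identity descends to $N/N'$. ∎

**Definition III.2.** (The $c$-function) Suppose that $\mathcal C\neq\emptyset$. We shall see in Lemma IV.1 that $Y_m$ is then open. Define a linear function $\mu\mapsto\mu(\kappa)$ on $\mathfrak a^*$ by $e^{\mu(\kappa)}=|f_{m,\mu}(1)|$.

Fix $\nu_0\in\mathcal C$ at which none of the linear parts of the $s_i,p_i,q_i$ vanishes. For an affine function $\ell$ put $\Gamma_*(\ell)=\Gamma(\ell)$ if its linear part is positive at $\nu_0$, and $\Gamma_*(\ell)=1/\Gamma(1-\ell)$ if it is negative. In types T, W, U$_-$, U$_+$ respectively, put
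$$c_i(\lambda)=\frac{\Gamma_*(s_i)}{\Gamma_*(p_i)\Gamma_*(q_i)},\qquad\Gamma_*(s_i),\qquad1,\qquad\frac1{s_i}.$$
Finally define
$$c(\lambda+\rho)=e^{-\lambda(\kappa)}\prod_{i=1}^m|c_i(\lambda)| .$$

## IV. The formal dimension

In this section we solve the difference equation and deduce the main theorem.

Put $\mathcal G=\prod_i(s_ic_i)^{-1}$. Since $\Gamma_*(\ell+1)=\pm\ell\,\Gamma_*(\ell)$, we have $\mathcal G(\lambda+\mu)=\pm r_\mu(\lambda)\mathcal G(\lambda)$ for $\mu\in\Lambda$. If $\mathcal C\ne\emptyset$, then by Proposition II.2 the function $I$ is finite on the open convex set
$$\mathcal E=\{\lambda\in\mathfrak a^*:\ \lambda+\rho\in\mathcal C,\ \ v_D(\lambda)>0\text{ for all real }D\}.$$
Being the Laplace transform of a positive measure, $I$ is analytic and log-convex there.

**Lemma IV.1.** *If $\mathcal C\neq\emptyset$, then $Y_m$ is open, and $I(\lambda)=Ce^{\lambda(\kappa)}|\mathcal G(\lambda)|$ on $\mathcal E$ for some $C>0$.*

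**Proof.** Choose a basis $\mu_1,\dots,\mu_r$ of $\mathfrak a^*$ in $\Lambda\cap\mathcal C$, so close to the ray through $\nu_0$ that the linear parts in Definition III.2 keep their signs. Put
$$\mathcal R=\Big\{\sum t_j\mu_j:\ t_j>t_0\Big\}.$$
Given $M$, Lemma II.1 and convexity show that $\Phi_\lambda=O(\|x\|^{-M})$ for all $\lambda\in\mathcal R$, once $t_0$ is large.

*Step 1: The recursion.* For $E\in\bar{\mathfrak u}$ we have $R(E)\bar F_\lambda=0$. Hence on $X^+$,
$$\big(R(E)\phi+\xi_\lambda(E)\phi\big)\Phi_\lambda^2=R(E)\big(\phi\,\Phi_\lambda^2\big).$$
For $\phi$ in a given finite-dimensional subspace of $\mathbb C[V]$, $t_0$ large and $\lambda\in\mathcal R$, this has integral zero. Indeed, cut off with a function of $\|x\|$, and note that the derivatives of $\|x\|$ and the volume of $X^+$ grow polynomially.

Apply this to Proposition III.1, first for $\lambda$ away from the poles of the coefficients. Since $I>0$, we have $1\notin N'$, so $Y_m$ is open. Taking absolute values and using continuity, we get on $\mathcal R$
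$$I(\lambda+\mu_j)=e^{\mu_j(\kappa)}\,|r_{\mu_j}(\lambda)|\,I(\lambda).$$

*Step 2: Convexity.* By Step 1, the function $h=\log I-\log|\mathcal G|-\lambda(\kappa)$ on $\mathcal R$ is periodic with periods $\mu_j$. Along $\lambda+n\mu_j$ the real parts of all arguments of the Gamma functions in $\mathcal G$ tend to $+\infty$. So the Hessian of $\log|\mathcal G|$ tends to zero. The Hessian of $\log I$ is non-negative. Hence $h$ is convex, and being periodic it is constant.

The resulting identity $I^2=C^2e^{2\lambda(\kappa)}\mathcal G\bar{\mathcal G}$ continues analytically from $\mathcal R$ to $\mathcal E$. ∎

Recall Harish-Chandra's polynomial
$$d(\lambda)^G=\prod_{\beta>0}\left|\frac{\langle\lambda+\hat\rho,\check\beta\rangle}{\langle\hat\rho,\check\beta\rangle}\right|.$$
The coroots of $\mathfrak l$ vanish on $\mathfrak a^*$, so on $\mathfrak a^*$ it is a constant multiple of $\prod|s_i|$.

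**Theorem IV.2.** (The holomorphic discrete series of a spherical space) *Let $H$ be a unimodular spherical subgroup of $G$ as in Section I, and let $F$ be a highest weight function of weight $\lambda$ for the character $\sigma$.*

(i) *$F$ is square integrable on $H\backslash G$ if and only if the following two conditions hold:*
$$\langle\lambda+\rho,\check\beta\rangle<0\quad\text{for all non-compact }\beta\in\Delta(\mathfrak u),\tag{RDS}$$
$$\operatorname{Ad}^*(g)(\lambda+\rho)|_{\mathfrak h}=\sigma\quad\text{for some }g\in G.\tag{O}$$
*If some highest weight function for $\sigma$ is square integrable, then* (O) *follows from* (RDS).

(ii) *For every square integrable $F$,*
$$d(\lambda)=C\,d(\lambda)^G\,c(\lambda+\rho),$$
*where $C>0$ does not depend on $\lambda$. If individual factors have zeros or poles at $\lambda$, the right side means its limit along $\lambda+t\nu_0$ as $t\downarrow0$.*

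**Proof.** (i) For real colors $v_D(\lambda)\ge0$ by Lemma I.3. For a compact root $\beta>0$, the restriction of $F$ to the corresponding $SU(2)$ is a non-zero holomorphic section over $\mathbb P^1$. So $\langle\lambda,\check\beta\rangle\geq0$. Hence $\lambda+\rho\in\mathcal C'$ is equivalent to (RDS). Now apply Propositions II.2 and II.3.

(ii) We have $\lambda+t\nu_0\in\mathcal E$ for $t>0$. For $t\le1$,
$$\Phi_{\lambda+t\nu_0}^2\le\Phi_\lambda^2+\Phi_{\lambda+\nu_0}^2,$$
so $I(\lambda+t\nu_0)\to I(\lambda)$ by dominated convergence. The assertion follows from Lemma IV.1. ∎

**Remark IV.3.** For $\mu\in\Lambda$, the product $Ff_\mu$ is a highest weight function exactly when $v_D(\lambda+\mu)\ge0$ for all real colors. So if $\pi_\lambda$ belongs to the discrete series, these inequalities and (RDS) describe all discrete series parameters in $\lambda+\Lambda$.

**Problems.** (a) The constant $C$ has been absorbed in the normalization of the measure on $H\backslash G$. Its dependence on $\sigma$ is not determined here.

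(b) Discrete series without a highest weight are not covered by our argument, and neither are non-spherical subgroups.

## V. Applications

We first identify $c$ with an average of the highest weight vector, extending the scalar form of the Averaging Theorem [Kr01, Th. II.16]. Then we work out some examples.

**Corollary V.1.** *Suppose that $\pi_\lambda\subset L^2(H\backslash G,\chi)$, and that $m(g)=\langle\pi_\lambda(g)v_\lambda,v_\lambda\rangle$ is integrable on $Z\backslash G$, where $v_\lambda$ is a unit highest weight vector. Then*
$$\int_{Z\backslash H}m(h)\overline{\chi(h)}\,dh=C'\,c(\lambda+\rho),$$
*with $C'>0$ independent of $\lambda$.*

**Proof.** Normalize Haar measure so that $d(\lambda)^G$ is the formal dimension of $\pi_\lambda$ on $Z\backslash G$, and choose the other measures compatibly. The integral
$$\tilde F(g)=\int_{Z\backslash H}m(hg)\overline{\chi(h)}\,dh$$
converges and is continuous in $g$, by Fubini's theorem and the mean value inequality.

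By Schur orthogonality and multiplicity one, $d(\lambda)^G\int\overline{m(g)}R(g)\,dg$ is the orthogonal projection of $L^2(H\backslash G,\chi)$ onto $\mathbb CF$. Apply it to test sections and evaluate at $1$. This gives $d(\lambda)^G\tilde F=d(\lambda)F$. Now put $g=1$ and use Theorem IV.2. ∎

**Example V.2.** (Symmetric spaces) In the setting of [Kr01] take $G_1$ adjoint, replace $H$ by $HZ$, and let $\sigma=0$. A highest weight function exists whenever the minimal $K$-type is $H\cap K$-spherical [Kr01, proof of Th. IV.12]. Condition (O) holds with $g=1$. So Theorem IV.2 gives the criterion of [Kr01, Th. IV.15], and its formula with the $c$-function in evaluated form.

**Example V.3.** (Unitary Gan–Gross–Prasad pairs) Let $G_1$ be a product of unitary groups in $n+1$ and $n$ variables, $H$ the diagonally embedded smaller group, and $\sigma=0$. Then $\mathbf P=\mathbf B$. Write
$$\lambda+\rho=(x_1,\dots,x_{n+1};-x_n',\dots,-x_1').$$
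By the branching law for $GL_{n+1}\supset GL_n$, the $v_D$ are the differences of consecutive letters in the word $x_1x_1'x_2\cdots x_n'x_{n+1}$, and $v_D(\rho)=\frac12$. Every simple root is of type T, so every $Y_i$ is open.

A step of the chain replaces three consecutive letters $\alpha\alpha'\alpha''$ of the current word by $\alpha''\alpha'\alpha$. Its numbers $p_i,q_i$ are $\frac12+\alpha-\alpha'$ and $\frac12+\alpha'-\alpha''$. The whole chain reverses the word, and $\Gamma_*(\frac12+\ell)\Gamma_*(\frac12-\ell)=1$. Hence
$$\frac1{d(\lambda)}=Ce^{\lambda(\kappa)}\left|\frac{\prod_{j\le k}\Gamma_*(\frac12+x_j-x_k')\prod_{k<j}\Gamma_*(\frac12+x_k'-x_j)}{\prod_{j<k}\Gamma_*(1+x_j-x_k)\prod_{j<k}\Gamma_*(1+x_j'-x_k')}\right|.$$
This holds in every signature and for minimal $K$-types of any dimension. For compact groups it is the classical Gelfand–Tsetlin normalization.

**Example V.4.** (A non-reductive subgroup) Let $G_1=SO_0(2,3)$ and $H=SO(2)\ltimes\mathbb R^3$. Let $\sigma$ be trivial on $\mathfrak{so}(2)$ and timelike on $\mathbb R^3$, with the sign for which (O) holds. The long roots are of type W, and the short roots are of type T with $p_i=q_i$. For $\lambda=(-k,l)$, condition (RDS) reads $k>l+2$, and
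$$\frac1{d(\lambda)}=Ce^{\lambda(\kappa)}\,\Gamma(k+l-1)\,\Gamma(k-l-2)\,\frac{\Gamma(2k-3)}{\Gamma(k-1)^2}\,\frac{l!^2}{(2l+1)!}.$$
For $l=0$ this is $\Gamma(k-\frac32)\Gamma(k-2)$ up to an exponential factor, in agreement with Siegel's Gamma integral over the light cone.
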